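\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\thm}[1]{\medskip\noindent\textbf{Theorem #1.}}
\newcommand{\prf}{\smallskip\noindent\textit{Proof.} }

\begin{document}

\title{Stable N\'eel domain walls induced by the quadratic Zeeman effect in a ferromagnetic spin-1 Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quadratic Zeeman effect (QZE) of either sign produces a N\'eel wall between oppositely magnetized domains of a one-dimensional spin-1 condensate, for all interaction constants $0<-c_1<c_0$. The wall is the unique smooth energy minimizer in its class. Its magnetization turns through $\pi$ without vanishing exactly when the Zeeman energy is below a threshold given by a Schr\"odinger eigenvalue. For negative QZE the wall is nonlinearly stable, it changes continuously into an Ising wall at the threshold, and for weak spin interaction the threshold tends to between $1.178$ and $1.184$ times the spin interaction energy. For positive QZE the wall is nonlinearly stable under mirror-symmetric perturbations, and linearly stable under all one-dimensional perturbations when the QZE is weak. By contrast, the elliptic-function domains of Zhao \textit{et al.} for positive QZE are always unstable.
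\end{abstract}

\maketitle

\textit{Introduction--.} A spinor Bose-Einstein condensate (BEC) is a superfluid magnet whose parameters can be set in the laboratory \cite{Ho,KU}. Its magnetic anisotropy comes from the quadratic Zeeman effect (QZE), whose strength $q$ can be given either sign by microwave dressing \cite{Gerbier}. In a ferromagnetic gas such as $^{87}$Rb or $^7$Li, positive $q$ selects an easy plane and negative $q$ an easy axis. Domains and walls have been observed in both cases \cite{Sadler,Huh}.

Zhao \textit{et al.} \cite{Zhao} found elliptic-function solutions with N\'eel-like walls for both signs of $q$. In these solutions the magnetization vanishes at each wall, and its component along the preferred axis or plane does not reverse. For $q>0$ they reduce to a single wall at only one ratio of $q$ to the density. Their stability was not determined.

Later work found walls that do reverse the magnetization. For $q>0$, Yu and Blakie obtained Ising-type walls, called ferrodark solitons, exactly at $c_1=-c_0/2$ and approximately at other couplings \cite{YB}. Their numerical spectra show spin-twist instabilities \cite{YB2}. For $q<0$, Takeuchi identified walls with and without a transversely magnetized core, treated special cases analytically, and followed the transition between them numerically \cite{Takeuchi}. That transition is the analog of the Ising-Bloch transition of ordinary ferromagnets \cite{BG}. Existence, stability and uniqueness are proved for two-component walls \cite{two}, but those theorems do not include spin-exchange collisions. This leaves the question of when the QZE creates a true N\'eel wall, and whether that wall survives.

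In this Letter we treat the whole ferromagnetic range $0<-c_1<c_0$. We call a wall \emph{N\'eel} if the magnetization turns through $\pi$ in a fixed plane without vanishing, and \emph{Ising} if it passes through zero along a fixed axis. (Without dipolar forces, N\'eel and Bloch walls are equivalent.) Both signs of $q$ reduce to one convex problem, which gives existence, uniqueness and a sharp criterion for a N\'eel core (Theorem 1), and nonlinear stability (Theorem 2). For $q>0$ we show that the solutions of \cite{Zhao} are unstable (Theorem 3), while the N\'eel wall is linearly stable at weak QZE (Theorem 4). For $q<0$ we obtain the full phase diagram of the wall (Theorem 5).

We borrow several methods. Convexity in the densities and division by a positive solution come from \cite{BO}, and convexity was applied to spin-1 ground states in \cite{LC}. Minimization among fields with a zero follows \cite{BGSS}, the compactness approach to stability follows \cite{CL}, and the instability quotient follows \cite{VK}.

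\medskip
\textit{Spin-1 BEC and its minimal wall--.} Put $\gamma=-c_1>0$ and $g=c_0+c_1>0$. In terms of the density $n=\sum_m|\Phi_m|^2$ and the singlet amplitude $\Theta=\Phi_0^2-2\Phi_1\Phi_{-1}$, the dimensionless Gross-Pitaevskii equations of \cite{Zhao} read
\begin{align}
i\partial_t\Phi_{\pm1}&=(-\tfrac12\partial_x^2+gn+q\mp p)\Phi_{\pm1}-\gamma\Theta\Phi_{\mp1}^*,\nonumber\\
i\partial_t\Phi_0&=(-\tfrac12\partial_x^2+gn)\Phi_0+\gamma\Theta\Phi_0^* .\label{GP}
\end{align}
The spin density $F$ satisfies $|F|^2=n^2-|\Theta|^2$. Fix a bulk density $n_b>0$ and let $q\ne0$, $q<2\gamma n_b$. This is the range in which the ground state is magnetized. Set
\[
A=\max(q,0)/(2\gamma),\qquad u_b^2=(n_b+A)/2,\qquad v_b^2=(n_b-A)/2 .
\]
We remove a factor $e^{-i(\mu-mp)t}$ from $\Phi_m$, with $\mu=gn_b+q$ for $q<0$ and $\mu=gn_b+q/2$ for $q>0$. The linear Zeeman term $p$ then drops out; it only makes $F$ precess about $z$. The conserved energy is $E=\int(\frac12|\Phi'|^2+W)\,dx$, where
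\[
W=\frac g2(n-n_b)^2+\frac\gamma2(|\Theta|^2+A^2)+
\begin{cases}|q|\,|\Phi_0|^2,&q<0,\\[2pt] \frac q2\,(|\Phi_1|^2+|\Phi_{-1}|^2-|\Phi_0|^2),&q>0.\end{cases}
\]
By \emph{symmetries} we mean translations, the maps $\Phi_m\to e^{i(\alpha+m\beta)}\Phi_m$, and the exchange $\Phi_1\leftrightarrow\Phi_{-1}$.

For a real field $\phi$ define $w=(u,s,v)$ by the orthogonal change of variables
\begin{equation}
v=\frac{\phi_1+\phi_{-1}}{\sqrt2},\qquad
(u,s)=\begin{cases}\big((\phi_1-\phi_{-1})/\sqrt2,\ \phi_0\big),&q<0,\\ \big(\phi_0,\ (\phi_1-\phi_{-1})/\sqrt2\big),&q>0.\end{cases}\label{uv}
\end{equation}
Then $F$ has the component $2uv$ along the domain axis ($z$ for $q<0$, $x$ for $q>0$) and the component $2sv$ perpendicular to it. For both signs of $q$, $W(\phi)$ equals
\begin{equation}
U(w)=\frac g2(n-n_b)^2+\frac\gamma2(D-A)^2+|q|s^2,\qquad n=u^2+s^2+v^2,\quad D=u^2+s^2-v^2 .\label{U}
\end{equation}
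With $V_\pm=g(n-n_b)\pm\gamma(D-A)$, real stationary solutions obey
\begin{equation}
\tfrac12u''=V_+u,\qquad \tfrac12s''=(V_++|q|)s,\qquad \tfrac12v''=V_-v .\label{EL}
\end{equation}

For a complex field, let $w[\Phi]$ be the triple (\ref{uv}) built from the moduli $|\Phi_m|$. Then $|\Phi'|\ge|w'|$ and
\begin{equation}
W(\Phi)=U(w[\Phi])+\frac\gamma2(|\Theta|^2-D^2),\qquad |\Theta|^2-D^2=4|\Phi_0^2\Phi_1\Phi_{-1}|(1-\cos\chi),\label{red}
\end{equation}
where $\chi=\arg(\Phi_1\Phi_{-1}\Phi_0^{*2})$. If $E$ is finite, then $\sqrt n-\sqrt{n_b}$, $D-A$ and $s$ lie in $H^1$. So the field is bounded and $(u^2,s,v^2)\to(u_b^2,0,v_b^2)$ at infinity.

Let $\mathcal N$ be the set of finite-energy complex fields for which the component $u$ of $w[\Phi]$ has a zero, and let $\sigma=\inf_{\mathcal N}E$. The proof below constructs a unique Ising wall $(u^\circ,0,v^\circ)$. Let $V_+^\circ$ be its potential and define
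\begin{equation}
q_c=-\inf\operatorname{spec}H,\qquad H=-\tfrac12\partial_x^2+V_+^\circ .\label{qc}
\end{equation}
This number depends on $q$ only through $A$.

\thm1
(a) The value $\sigma$ is attained by a real stationary solution $\phi$, which we call the \emph{minimal wall}. It has $u$ odd, $s$ and $v$ even, $u>0$ for $x>0$, and $\phi_{\pm1}>0$. Up to symmetries, the only other minimizer is the folded copy $(|u|,s,v)$, which has a corner and is not a solution.

(b) If $|q|\ge q_c$, the minimal wall is the Ising wall. If $|q|<q_c$, it is a N\'eel wall: $s>0$, and the angle of $F$ increases strictly through $\pi$. Moreover
\begin{equation}
q_c\ge\frac{4g\gamma}{9c_0}(n_b+A).\label{low}
\end{equation}

(c) If $\Phi\in\mathcal N$ has its zero of $u$ at $x_0$, then, with $\phi$ centered at $x_0$,
\begin{equation}
E(\Phi)-\sigma\ge\frac g2\|n_\Phi-n_\phi\|_2^2+\frac\gamma2\big\||\Theta_\Phi|-|\Theta_\phi|\big\|_2^2 .\label{ineq}
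\end{equation}

\prf \textit{1. The half-line problem.} Minimize $I(w)=\int_0^\infty(\frac12|w'|^2+U)\,dx$ over real triples with $u(0)=0$. A minimizing sequence is bounded in $H^1_{\rm loc}$. A subsequence converges locally uniformly, and by lower semicontinuity its limit is a minimizer. Since $U$ contains only squares, we may take all components nonnegative. They solve (\ref{EL}) with $s'(0)=v'(0)=0$.

Each component solves a linear equation, so it has no double zero unless it vanishes identically. Hence $u>0$ for $x>0$, $v>0$, and either $s>0$ or $s\equiv0$. Reflection gives a smooth solution on the line. Imposing $s\equiv0$ from the start gives the Ising wall in the same way.

\textit{2. An exact identity.} Let $w$ be either of these solutions. For any $\tilde w$ with $I(\tilde w)<\infty$ and $\tilde u(0)=0$,
\begin{equation}
I(\tilde w)-I(w)=\int_0^\infty\Big\{\frac12\sum_jw_j^2\Big[\Big(\frac{\tilde w_j}{w_j}\Big)'\Big]^2+\frac g2(\tilde n-n)^2+\frac\gamma2(\tilde D-D)^2\Big\}dx .\label{id}
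\end{equation}
If $s\equiv0$, the $s$ term of the sum is replaced by $\frac12\tilde s'^2+(V_++|q|)\tilde s^2$.

To derive this, note that $U$ is a quadratic polynomial in the squares $w_j^2$. Thus $U(\tilde w)-U(w)$ equals the last two terms of (\ref{id}) plus $\sum_jV_j(\tilde w_j^2-w_j^2)$, where $(V_j)=(V_+,V_++|q|,V_-)$. By (\ref{EL}),
\begin{equation}
\tfrac12\tilde w_j'^2+V_j\tilde w_j^2=\tfrac12w_j^2[(\tilde w_j/w_j)']^2+\tfrac12(\tilde w_j^2w_j'/w_j)' .\label{gs}
\end{equation}
Subtract the same formula with $\tilde w=w$ and integrate. The boundary terms vanish at $0$, because $s'(0)=v'(0)=0$, $u'(0)>0$ and $\tilde u^2=o(x)$. They vanish at infinity, because $u',v',s,\tilde s\to0$ and $s'/s$ is bounded. (The ratio $s'/s$ solves a Riccati equation with bounded coefficient on the whole half-line, starting from $0$.)

\textit{3. Uniqueness and the threshold.} If $|q|\ge q_c$, then $H+|q|\ge0$, and (\ref{id}) shows that the Ising wall is a minimizer. If $|q|<q_c$, the form of $H+|q|$ is negative on some even $h$. Then $I(u^\circ,\epsilon h,v^\circ)<I(u^\circ,0,v^\circ)$ for small $\epsilon$, so the minimizer has $s>0$.

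In either case all terms in (\ref{id}) have nonnegative integrals. If they vanish, $\tilde u$ and $\tilde v$ are multiples of $u$ and $v$. The limits at infinity give $\tilde u=\pm u$ and $\tilde v=\pm v$, and $\tilde n=n$ then gives $\tilde s=\pm s$. The same argument with $\tilde s=0$ shows that the Ising wall is unique.

For $s>0$, Eq.~(\ref{EL}) gives $(u's-us')'=-2|q|us$. Hence $u's-us'=2|q|\int_{|x|}^\infty us\,dx>0$, and $\arctan(u/s)$ increases strictly from $-\pi/2$ to $\pi/2$. Also $|F|=2v(u^2+s^2)^{1/2}>0$.

For (\ref{low}), regard $A$ and $|q|$ as independent parameters in (\ref{U}); the argument so far allows this. The trial wall $(u_b\tanh\kappa x,\,u_b\sech\kappa x,\,v_b)$ with $\kappa^2=2|q|$ has $2I=2\sqrt{2|q|}\,u_b^2$. When $s=0$, minimizing over $v^2$ gives $U\ge(2g\gamma/c_0)(u^2-u_b^2)^2$. So the Ising wall has
\[
2I\ge2\sqrt{g\gamma/c_0}\int_{-u_b}^{u_b}(u_b^2-u^2)\,du=\tfrac83\sqrt{g\gamma/c_0}\;u_b^3 .
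\]
The trial wall has lower energy whenever $|q|<8g\gamma u_b^2/(9c_0)$, which proves (\ref{low}).

\textit{4. Complex fields.} By (\ref{red}), replacing $\phi_{\pm1}$ by $|\phi_{\pm1}|$ does not raise the energy. Uniqueness of $v$ therefore gives $\phi_{\pm1}\ge0$. Each $\phi_{\pm1}$ solves a Schr\"odinger equation with bounded potential and source $\gamma\phi_0^2\phi_{\mp1}\ge0$, so $\phi_{\pm1}>0$ by the strong maximum principle.

For $\Phi\in\mathcal N$, apply (\ref{id}) to $\tilde w=w[\Phi]$ on both sides of $x_0$ and add the last term of (\ref{red}). Since $|\tilde D|\le|\Theta|$,
\[
(\tilde D-D)^2+|\Theta|^2-\tilde D^2\ge(|\Theta|-|D|)^2 .
\]
This gives $\sigma=2I(w)=E(\phi)$ and (\ref{ineq}). If $E(\Phi)=\sigma$, the moduli are fixed by step 3. The phases are locally constant where the moduli are positive, and $\chi=0$ where all three are. Up to symmetries, the only freedom left is the relative sign of $u$ on the two half-lines. $\square$

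\medskip
We now turn to the dynamics. Let $\mathcal W\subset\mathcal N$ be the class of finite-energy fields with
\[
F_z\to\pm n_b\ \text{ as }x\to\pm\infty\quad(q<0),\qquad\qquad \Phi_0\text{ odd and }\Phi_{\pm1}\text{ even}\quad(q>0).
\]
Finite-energy data have unique global solutions, by the usual argument \cite{Zhidkov}. Write $\Phi=\Psi+\psi$, where $\Psi$ is a mollification of the initial field. Since $W\ge0$ is smooth, $|\nabla W|^2\le CW$ on bounded sets, so $\nabla W(\Psi)\in H^1$. The equation for $\psi$ is then locally solvable by contraction in $H^1$, with $E$ conserved. The energy bounds $\|\Phi\|_\infty$, $\|\Phi'\|_2$ and $\|\nabla W(\Phi)\|_2$, so the solution is global. It stays in $\mathcal W$, because $\psi\in H^1$ and parity is preserved.

\thm2 For every $\epsilon,R>0$ there is $\delta>0$ with the following property. If $\Phi(0)\in\mathcal W$ and $E(\Phi(0))<\sigma+\delta$, then at every time some symmetry image $\tilde\phi$ of the minimal wall, with center $x_0$, satisfies
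\[
\|\Phi'(t)-\tilde\phi'\|_2+\max_{|x-x_0|\le R}|\Phi(t)-\tilde\phi|<\epsilon .
\]
The bound (\ref{ineq}) holds at every time, with no smallness assumption.

\prf By conservation of energy it suffices to consider a sequence in $\mathcal W$ with $E\to\sigma$. For $q<0$, translate the last zero of $u$ to the origin. A subsequence converges locally uniformly to a field in $\mathcal N$ with energy at most $\sigma$, hence to a minimizer.

The limit is not folded. For $q>0$ this follows from parity. For $q<0$, let $x_1\le0$ be the first zero of $u$. Each of $(-\infty,x_1)$ and $(0,\infty)$ carries energy at least $\sigma/2$, so the energy in $(x_1,0)$ tends to zero. The limit has positive energy on every interval ending at $0$, so $x_1\to0$. Thus the limit has $u<0$ on the left and $u>0$ on the right.

The kinetic and potential energies are separately lower semicontinuous, and their sum converges. Hence $\|\Phi'\|_2$ converges, and the weak convergence of $\Phi'$ is strong. $\square$

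\medskip
We also need two linear tests. Around a real solution write
\[
E(\phi+h+if)=E(\phi)+\langle h,L_+h\rangle+\langle f,L_-f\rangle+\cdots,
\]
so that $\dot h=L_-f$ and $\dot f=-L_+h$. We call $\phi$ \emph{linearly stable} if there is no square-integrable mode $\propto e^{\Lambda t}$ with $\operatorname{Re}\Lambda\ne0$.

(S) \emph{If $L_+\ge0$, and $L_-\ge0$ on $(\ker L_+)^\perp$, then $\phi$ is linearly stable.} Indeed, a mode with $\Lambda\ne0$ has $f\perp\ker L_+$. With $z=\langle f,h\rangle$, both $\Lambda z=\langle f,L_-f\rangle$ and $-\Lambda\bar z=\langle h,L_+h\rangle$ are nonnegative. If $z\neq0$, their product gives $\Lambda^2\le0$. If $z=0$, then $L_+h=0$, and so $f=h=0$.

(I) \emph{Suppose that one of $L_\pm$, call it $L_1$, satisfies $L_1\ge c>0$, and that the form of the other, $L_2$, takes a negative value. On an unbounded interval, suppose also that the potential of $L_2$ has nonnegative limits. Then there is a mode with $\Lambda>0$.} To see this, minimize $\langle f,L_2f\rangle$ subject to $\langle f,L_1^{-1}f\rangle=1$. The constraint bounds $\|f\|_{H^{-1}}$, and $\|f\|_2^2\le\|f\|_{H^1}\|f\|_{H^{-1}}$, so minimizing sequences are bounded in $H^1$. Both forms are weakly lower semicontinuous. Hence the negative infimum $-\Lambda^2$ is attained, and $L_1L_2f=-\Lambda^2f$.

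\medskip
\textit{N\'eel wall induced by positive quadratic Zeeman effect--.} For $q>0$ the minimal wall has $F_x=2uv$ and $F_z=2sv$. The Ising wall is the type-II ferrodark soliton of \cite{YB}. In the N\'eel wall the magnetization reverses by passing through the field axis. By (\ref{low}), this happens at least for
\[
0<q<\frac{4g\gamma n_b}{9c_0-2g}.
\]

The case $c_0=2\gamma$, close to $^7$Li \cite{Li}, provides an explicit check for both signs of $q$. There $v$ decouples, and $(u,s)$ is the known dark-bright soliton \cite{BA}:
\begin{equation}
u=u_b\tanh\kappa x,\quad s=\sqrt{u_b^2-|q|/g}\,\sech\kappa x,\quad v=v_b,\qquad\kappa^2=2|q|,\quad q_c=gu_b^2 .\label{ex}
\end{equation}
For positive $q$ the N\'eel range is then exactly $q<2gn_b/3$.

Now compare the solutions of \cite{Zhao}. Up to a Galilean boost and symmetries, they are
\begin{equation}
u=\sn(\kappa x,k),\qquad s=\sqrt A\,\dn(\kappa x,k),\qquad v=b\,\sn(\kappa x,k),\label{Z}
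\end{equation}
with $\kappa^2=2q$, $b^2=2\gamma/(c_0+\gamma)$, $k^2=(1-b^2)/A\le1$ and $n_b=A+q(1+k^2)/g$ \cite{note}. They are solvable because the singlet amplitude is uniform, $D\equiv A$. This makes $V_+=V_-$ and turns (\ref{EL}) into Lam\'e equations. The single wall, $k=1$, requires $q/(2\gamma n_b)=g/(g+4\gamma)$.

For any real solution with $q>0$, expanding $E$ in the variables (\ref{uv}) gives
\begin{align}
\langle h,L_+h\rangle&=\int\Big[\tfrac12|h'|^2+\sum_jV_jh_j^2+2g(uh_u+sh_s+vh_v)^2+2\gamma(uh_u+sh_s-vh_v)^2\Big],\label{Lp}\\
\langle f,L_-f\rangle&=\int\Big[\tfrac12|f'|^2+(V_--q)f_u^2+V_-f_s^2+(V_++q)f_v^2+2\gamma(uf_u+sf_s-vf_v)^2\Big].\label{Lm}
\end{align}

\thm3 Every solution (\ref{Z}) with $0<k\le1$ has an exponentially growing mode. For $k<1$ the mode has the period of the solution.

\prf Consider perturbations with the reflection symmetries of (\ref{Z}), a class that $L_\pm$ preserve. They are determined by their values on $[0,\ell]$, where $\kappa\ell=K(k)$ is the quarter period and $\ell=\infty$ for $k=1$. Their $u$ and $v$ components vanish at $0$, and the other boundary conditions are Neumann.

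All three $w_j$ are positive inside this interval. So (\ref{gs}) turns the first two terms of (\ref{Lp}) into $\frac12\sum_jw_j^2[(h_j/w_j)']^2$. The form therefore vanishes only if each $h_j$ is a multiple of $w_j$, with $vh_v=0$ and $uh_u+sh_s=0$. This forces $h=0$. For $k=1$ the potential of $L_+$ is positive definite at infinity. Thus $L_+\ge c>0$ in every case.

On the other hand, $f=(0,s,0)$ gives
\[
\langle f,L_-f\rangle=\int s^2(2\gamma s^2-q)\,dx=-qk^2\int s^2\sn^2(\kappa x,k)\,dx<0 .
\]
For $k=1$ the background is a ground state, so the potential of $L_-$ is nonnegative at infinity. Test (I) applies. $\square$

\medskip
The solutions (\ref{Z}) are thus unstable even within their own symmetry class, whereas the minimal wall is nonlinearly stable within its class by Theorem 2. For weak QZE the symmetry can be dropped at the linear level. The limiting wall below is the black soliton of the easy-plane Landau-Lifshitz equation, studied in \cite{dLG}. The task is to control the stiff density and singlet modes, and the two gapless modes of the condensate.

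\thm4 For all $0<-c_1<c_0$ there is $\epsilon_0>0$ such that, for $0<q<\epsilon_0n_b$, the minimal wall is a N\'eel wall and is linearly stable under all one-dimensional perturbations.

\prf The wall is N\'eel for small $q$ by (\ref{low}). A compactly supported real perturbation keeps the sign change of $\Phi_0$, so Theorem 1 gives $L_+\ge0$. Also $L_+w'=0$. By (S), it suffices to show that
\[
Q(f)=\langle f,L_-f\rangle\ge0\qquad\text{whenever }\textstyle\int w'\cdot f=0 .
\]
Rescale so that $n_b=2$, use the variable $y=\sqrt{2q}\,x$, and divide all energies by $\sqrt{q/2}$. Primes now denote $d/dy$. Write $T=\tanh y$ and $S=\sech y$.

\textit{1. The profile as $q\to0$.} The trial wall used for (\ref{low}) gives
\[
\int\Big[|w'|^2+s^2+\frac{g(n-n_b)^2+\gamma(D-A)^2}{2q}\Big]dy\le4u_b^2\to4 .
\]
Any local limit of the profiles therefore has the form $(\sin\vartheta,\cos\vartheta,1)$, with $\vartheta(0)=0$ and $\vartheta(\pm\infty)=\pm\pi/2$. Its energy is
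\[
\int(\vartheta'^2+\cos^2\vartheta)=4+\int(\vartheta'-\cos\vartheta)^2 .
\]
So the limit is $(T,S,1)$, and no energy is lost. Hence $w'$ and $s$ converge in $L^2$, while $n-n_b$ and $D-A$ tend to zero in $L^2$. Their derivatives being bounded in $L^2$, $s$, $n$ and $D$ converge uniformly, and so does $w$. It follows that $\phi_m^2-\phi_m^2(\infty)$ converges in $L^2$, and that each $|\phi_m|$ is uniformly bounded below on $|y|\ge1$.

\textit{2. Two forms of $Q$.} Applying (\ref{gs}) to (\ref{Lm}), with the positive solutions $v$ and $s$, gives for compactly supported $f$
\begin{equation}
Q=\int\Big\{v^2\Big[\Big(\frac{f_u}v\Big)'\Big]^2-f_u^2+v^2\Big[\Big(\frac{f_s}v\Big)'\Big]^2+s^2\Big[\Big(\frac{f_v}s\Big)'\Big]^2+\frac{2\gamma}q(uf_u+sf_s-vf_v)^2\Big\}.\label{Q1}
\end{equation}
If $f$ vanishes near $0$, put $\theta_m=f_m/\phi_m$ in the original components. Expanding $E(\phi_me^{i\theta_m})$ by means of (\ref{red}) gives
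\begin{equation}
Q=\int\Big\{\sum_m\phi_m^2\theta_m'^2+\frac\gamma q\,\phi_0^2\phi_1\phi_{-1}(\theta_1+\theta_{-1}-2\theta_0)^2\Big\}\ge0 .\label{Q2}
\end{equation}
Moreover, Theorem 1 gives $Q(f)\ge0$ whenever $f_u(0)=0$, since $\phi+i\epsilon f\in\mathcal N$. The operator $L_-$ commutes with the reflection symmetry of the wall. So we need only treat the class with $f_u$ even and $f_s,f_v$ odd, which contains $w'$.

\textit{3. Compactness.} Suppose that, along a sequence $q\to0$, there are $f\in H^1$ in this class with $Q(f)<0$ and $\int w'\cdot f=0$. Then $f_u(0)\neq0$, and we normalize $\int_{-2}^2|f|^2=1$. Choose smooth even cutoffs with $\eta^2+\zeta^2=1$, where $\eta=1$ on $[-1,1]$ and $\eta=0$ outside $[-2,2]$. Put $\eta_R(y)=\eta(y/R)$ and $\zeta_R(y)=\zeta(y/R)$. The identity
\[
Q(\eta_Rf)+Q(\zeta_Rf)=Q(f)+\int(\eta_R'^2+\zeta_R'^2)|f|^2
\]
gives, for $R\ge1$,
\begin{equation}
Q(\eta_Rf)+Q(\zeta_Rf)\le CR^{-2}\int_{R<|y|<2R}|f|^2 .\label{IMS}
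\end{equation}

Take $R=1$, and use (\ref{Q1}) for the first term and (\ref{Q2}) for the second. The only negative contribution is at least $-1$, so all the squares have bounded integrals. Thus $f$ is bounded in $H^1_{\rm loc}$, and $\theta_m'$ is bounded in $L^2(|y|>2)$. A subsequence converges locally uniformly to some $\bar f\ne0$ whose phases satisfy $\bar\theta_m'\in L^2(|y|>2)$. The limit profile converges exponentially at infinity, so $\bar f'\in L^2$, and hence $\bar f=o(|y|^{1/2})$.

The constraint passes to the limit. On $|y|\le2$ this is immediate. On $y>2$, put $\rho_m=\phi_m^2-\phi_m^2(\infty)$ and write
\[
\int_2^\infty\phi_m'f_m=-\tfrac12\rho_m(2)\theta_m(2)-\tfrac12\int_2^\infty\rho_m\theta_m' .
\]
Here $\rho_m$ converges strongly in $L^2$ and $\theta_m'$ converges weakly. The same holds on $y<-2$.

Now fix any $R\geq1$ in (\ref{IMS}) and drop $Q(\zeta_Rf)\ge0$. The last term of (\ref{Q1}) stays bounded, which forces $\bar f_v=T\bar f_u+S\bar f_s$. The other terms are lower semicontinuous. Using $S''=(1-2S^2)S$, we obtain
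\begin{equation}
\limsup_{R\to\infty}Q_0(\eta_R\bar f)\le0,\qquad Q_0(f)=\int\big[|f'|^2-f_u^2+(1-2S^2)f_v^2\big].\label{Q0}
\end{equation}

\textit{4. The limit.} Write $(\bar f_u,\bar f_s)=\nu\,(T,S)+\tau\,(S,-T)$ and $\bar f_v=\nu$. Then $\nu$ is odd, $\tau$ is even, both have derivatives in $L^2$, and the constraint reads $\int S\tau=0$. The integrand of $Q_0$ becomes
\[
2(\nu'-S\tau)^2+\tau'^2-2S^2\tau^2+2(S\nu\tau)' .
\]
Removing the cutoff in (\ref{Q0}) therefore gives
\begin{equation}
\int\big[2(\nu'-S\tau)^2+\tau'^2-2S^2\tau^2\big]\le0 .\label{fin}
\end{equation}
The operator $-\partial_y^2-2S^2$ has exactly one negative eigenvalue, with eigenfunction $S$. Hence $\int(\tau'^2-2S^2\tau^2)\ge0$ for $\tau\in H^1$ with $\int S\tau=0$. By a cutoff, the same holds if only $\tau'\in L^2$.

So (\ref{fin}) makes $\tau$ a constrained minimizer, and $-\tau''-2S^2\tau=cS$ for some constant $c$. The even solutions are $-cS+c'(yT-1)$. The condition $\tau'\in L^2$ gives $c'=0$, and the constraint gives $c=0$. Then $\nu'=0$, and $\nu=0$ because it is odd. This contradicts $\bar f\ne0$. $\square$

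\medskip
\textit{N\'eel wall induced by negative quadratic Zeeman effect--.} For $q<0$ the minimal wall joins the two fully polarized ground states, with $F_z=2uv$ and $F_x=2sv$. This distinguishes it from the negative-QZE solution of \cite{Zhao}, in which $F_z\propto\sn^2$ never changes sign. The N\'eel and Ising walls are the broken-axisymmetry-core and antiferromagnetic-core walls of \cite{Takeuchi}. Since $A=0$, the threshold $q_c$ is independent of $q$. Since $\mathcal W$ involves no symmetry, Theorem 2 covers every small finite-energy perturbation.

\thm5 Let $q<0$.

(a) The minimal wall is N\'eel for $-q_c<q<0$ and Ising for $q\le-q_c$. It is nonlinearly stable in the sense of Theorem 2. It is also linearly stable in any dimension, so it has no snake instability.

(b) The minimal wall depends continuously on $q$, including at $q=-q_c$. For $-q_c<q<0$ the Ising wall has an exponentially growing mode.

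(c) For all couplings, $4g/(9c_0)\le q_c/(\gamma n_b)\le2$. For weak spin interaction,
\begin{equation}
1.178<\frac{(\pi+3)^2}{32}\le\lim_{c_0/\gamma\to\infty}\frac{q_c}{\gamma n_b}\le\frac12\Big[\frac{3(10+3\pi)}{16}\Big]^{2/3}<1.184 .\label{weak}
\end{equation}

\prf (a) Only linear stability remains to be shown. Compactly supported perturbations stay in $\mathcal W$, so $L_\pm\ge0$. A transverse wave number $k_\perp$ adds $k_\perp^2/2$ to both operators. Test (S) applies.

(b) Changing $q$ to $q'<0$ changes the energy of any field by a factor between $1$ and $q'/q$. So the minimal walls for $q'\to q$ form a minimizing sequence for $q$, and they converge by the proof of Theorem 2.

Around the Ising wall, the perturbation of $\Phi_0$ decouples. It has $L_+=H+|q|$ and $L_-=H_v+|q|$, where $H_v=-\frac12\partial_x^2+V_-^\circ$. The positive solution $v^\circ$ shows that $H_v\ge0$. For $|q|<q_c$ the form of $L_+$ takes a negative value, and (I) applies.

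(c) In this part $u,v,n,D$ refer to the Ising wall. Since $H=H_v+2\gamma D$, substituting $vh$ into the Rayleigh quotient gives
\begin{equation}
-q_c=\inf_h\frac{\int v^2(\frac12h'^2+2\gamma Dh^2)\,dx}{\int v^2h^2\,dx}.\label{R}
\end{equation}
By (\ref{EL}), $\frac12n''=|w'|^2+2gn(n-n_b)+2\gamma D^2$. So $n$ has no maximum above $n_b$, and $D\ge-n\geq-n_b$. This gives $q_c\le2\gamma n_b$. The lower bound is (\ref{low}).

Now let $g\to\infty$ with $\gamma$ and $n_b$ fixed. On profiles $(u,v)=\sqrt{n_b}\,(\sin\vartheta,\cos\vartheta)$ the energy is
\[
\frac{n_b}2\int(\vartheta'^2+\gamma n_b\cos^22\vartheta)\,dx ,
\]
independently of $g$. Completing the square shows that its only minimizer with $\vartheta(0)=0$ and $\vartheta(\pm\infty)=\pm\pi/4$ is $\sin2\vartheta=\tanh\xi$, where $\xi=2\sqrt{\gamma n_b}\,x$. As in step 1 of Theorem 4, the Ising walls converge to this profile with no loss of energy. Hence $v$ and $D$ converge uniformly, with $v$ bounded below, and (\ref{R}) converges. The limit of $-q_c$ is the lowest eigenvalue of $\frac12(-\partial_x^2+P)$, where
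\[
P=u''/u=-\gamma n_b\,(2\sech\xi+3\sech^2\xi).
\]
The bounded zero-energy solution $u$ has one node, so $-\partial_x^2+P$ has exactly one negative eigenvalue, $-\kappa_1^2$.

For an exponentially decaying $P\le0$, the negative eigenvalues $-\kappa_j^2$ of $-\partial_x^2+P$ satisfy \cite{GGM,LT}
\[
\sum_j\kappa_j\ge-\frac14\int P\,dx,\qquad\sum_j\kappa_j^3\le\frac3{16}\int P^2dx .
\]
Here $-\int P\,dx=(\pi+3)(\gamma n_b)^{1/2}$ and $\int P^2dx=(10+3\pi)(\gamma n_b)^{3/2}$. Since $q_c\to\kappa_1^2/2$, this proves (\ref{weak}). $\square$

\medskip
For $^{87}$Rb, $c_0/\gamma\approx200$, so the limit (\ref{weak}) should be a good estimate. With $\gamma n_b\approx h\times3.6$ Hz \cite{Zhao}, it places the loss of the transverse core magnetization near $q\approx-h\times4.2$ Hz. For $^7$Li, the nearby solvable case (\ref{ex}) gives $q_c=\gamma n_b/2$.

\medskip
\textit{Conclusion--.} For every ferromagnetic coupling and either sign of the QZE, there is a unique minimal wall between oppositely magnetized domains, and it is a N\'eel wall exactly when $|q|<q_c$. It exists on the ground-state background for all nonzero $q$ in the magnetized phases. For negative QZE it is nonlinearly stable, and its core undergoes a continuous N\'eel-Ising transition. For weak positive QZE it is linearly stable, while the solutions of \cite{Zhao} for positive QZE are unstable at every coupling.

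Some questions remain. For $q>0$ and perturbations without mirror symmetry we have proved only linear stability, and only below a bound $\epsilon_0n_b$ that is not explicit. We have not treated antiferromagnetic gases, where $U$ is no longer convex in the densities.

\begin{thebibliography}{99}
\bibitem{note} The coefficient of $\dn$ printed in \cite{Zhao} must be halved, to $\frac12\sqrt{-q/c_1}$, for Eq.~(\ref{GP}) to hold. The modulus, the chemical potential and the amplitude of $F_z$ printed there agree with this value.
\end{thebibliography}

\end{document}
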